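\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\gd}{\delta}
\newcommand{\gC}{\Gamma}
\newcommand{\gO}{\Omega}
\newcommand{\gep}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\irs}{IRS}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
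\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{clm}[prop]{Claim}

\begin{document}

\title[Weak uniform discreteness: universal radius and exact rate]{Weak uniform discreteness of invariant random subgroups: a universal radius and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete invariant random subgroups of all non-compact simple Lie groups are weakly uniformly discrete with the same radii, measured in the operator norm. The probability of containing a non-trivial element of size at most $r$ is at most $r^{(1-\gep)\gd(G)}$ for $r\le r_\gep$, where $r_\gep$ does not depend on $G$ and the integer $\gd(G)$ tends to infinity with $\dim G$. For each $G$ we also determine the largest possible value of this probability up to a constant factor. It is $r^{\gd(G)}\log(1/r)$ if the restricted root system has type $A_l$ with $l\ge2$, and $r^{\gd(G)}$ otherwise. Both results extend to semisimple groups.
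\end{abstract}

\maketitle

Let $G$ be a connected non-compact simple Lie group with Lie algebra $\fg$. We write $\irs_d(G)$ for the set of its discrete invariant random subgroups, that is, of the conjugation invariant probability measures on the Chabauty space which are carried by discrete subgroups. A lattice gives such a measure, namely the law of the stabilizer of a random point in the quotient.

A Cartan involution and the Killing form determine an inner product on $\fg$. Let $|Y|$ be the corresponding length of $Y\in\fg$, let $\|Y\|$ be the operator norm of $\ad Y$, and put
$$
 \gO_r=\exp\{Y\in\fg:\|Y\|\le r\}.
$$
This gives a meaning to the same radius in different groups. For an adjoint group and $r\le 1/4$, the set $\{g:\|\Ad g-1\|\le r\}$ lies between $\gO_{r/2}$ and $\gO_{2r}$.

\begin{defn}
The {\it discreteness profile} of $G$ is
$$
 p_G(r)=\sup_{\mu\in\irs_d(G)}\mu(\{\gC:\gC\cap\gO_r\ne\{1\}\}).
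$$
\end{defn}

Gelander \cite{G} strengthened the Kazhdan--Margulis theorem \cite{KM} by proving that $\irs_d(G)$ is weakly uniformly discrete, which means that $p_G(r)\to0$ as $r\to0$. Gelander, Levit and Margulis \cite{GLM} obtained a bound $\beta r^{\alpha}$, valid also for stationary measures. Their constants depend on $G$, and their explicit exponent $(3\,\mathrm{ht}(\fg)\dim G)^{-\mathrm{rank}(K)-1}$, with $K$ a maximal compact subgroup, tends to zero as $\dim G$ grows. We show that the convergence in Gelander's theorem is uniform in $G$, and that it becomes faster in high dimension.

Let $\rho$ be half the sum of the positive restricted roots, counted with multiplicity, and let $\theta$ be the highest restricted root. Set
$$
 \gd(G)=2\langle\rho,\theta\rangle/\langle\theta,\theta\rangle .
$$
This is a positive integer, and $\dim G<(2\gd(G)+1)^2$. It equals $n-1$ for $\mathrm{SL}_n(\BR)$ and $\mathrm{SO}(n,1)^\circ$, $n$ for $\mathrm{Sp}_{2n}(\BR)$, and $p+q-1$ for $\mathrm{SU}(p,q)$.

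\begin{thm}\label{thm:uniform}
For every $\gep>0$ there is $r_\gep>0$ such that every connected non-compact simple Lie group $G$ satisfies
$$
 p_G(r)\le r^{(1-\gep)\gd(G)}\qquad\text{for all } 0<r\le r_\gep .
$$
If $\fg=\so(n,1)$ then $p_G(r)\le (Cr)^{n-1}$ with an absolute constant $C$.
\end{thm}

For a fixed group we find the exact order of the profile. Put $\ell(G)=1$ if the restricted root system has type $A_l$ with $l\ge2$, and $\ell(G)=0$ otherwise. Thus $\ell(G)=1$ precisely when $\fg$ is $\mathfrak e_{6(-26)}$, or $\mathfrak{sl}_n$ over $\BR$, $\mathbb C$ or $\mathbb H$ with $n\ge3$.

\begin{thm}\label{thm:exact}
For every connected non-compact simple Lie group $G$ there are $c_G,C_G>0$ such that, for $0<r\le1/2$,
$$
 c_G\,r^{\gd(G)}\Big(\log\frac1r\Big)^{\ell(G)}\le p_G(r)\le C_G\,r^{\gd(G)}\Big(\log\frac1r\Big)^{\ell(G)}.
$$
The lower bound holds for the IRS of a single arithmetic lattice.
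\end{thm}

In particular one cannot take $\gep=0$ in Theorem \ref{thm:uniform}. In a probability measure preserving action of $G$, almost every stabilizer is discrete or equal to $G$, by the form of the Borel density theorem given in \cite{G}. Hence Theorem \ref{thm:uniform} has the following consequence, which applies for instance to the quotient of $G$ by any lattice.

\begin{cor}[One radius for all groups]
There is an absolute constant $r>0$ with the following property. Let $G$ be a connected non-compact simple Lie group, and let $X$ be a probability measure preserving $G$-space whose fixed points form a null set. Then $G_x\cap\gO_r=\{1\}$ for all $x$ outside a set of measure at most $2^{-\gd(G)}$.
\end{cor}

Explicit radii in the original theorem, which concerns a single conjugate of a discrete group, go back to Wang \cite{Wang}; see also \cite{AWW}. For arithmetic lattices, the thin part is estimated in terms of the degree of the field of definition in \cite{FHR}.

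Our proofs do not use the convolution inequality of \cite{GLM}. We expand a short element by a diagonal flow, and count the directions from which a given subgroup can be reached in this way. This is in the spirit of Sullivan's disjoint spheres \cite{Su}. In higher rank the count is controlled by the amenability of Zassenhaus groups and by Harish-Chandra's estimate for spherical functions. The use of sublattices of all ranks in Section \ref{sec:exact} is modelled on \cite{EMM}, and the lower bound is a standard computation on a Siegel set, as in \cite{KlM}.

\section{Proof of the uniform bound}\label{sec:uniform}

In this section $c$, $C$ and the implied constants are positive and absolute, and $C_\gep$ depends only on $\gep$. They may change from line to line. We write $\gd=\gd(G)$.

Conjugation factors through $\Ad(G)$, so all conjugating elements are taken in $\Ad(G)$, and their actions are written $gY$ and $g\gC$. The operator norm of $g$ on $(\fg,|\cdot|)$ is $\|g\|=\|g^{-1}\|$. For a discrete subgroup $\gC\le G$ let
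$$
 L(\gC)=\{Y\in\fg:\exp Y\in\gC\},\qquad \gl(\gC)=\inf\{\|Y\|:0\ne Y\in L(\gC)\}.
$$
Then $L(g\gC)=gL(\gC)$. The exponential map is injective on $\{\|Y\|\le1\}$, so $L(\gC)$ meets this ball in a finite set.

Since $\|[X,Y]\|\le2\|X\|\|Y\|$, the usual estimates for the Campbell--Hausdorff series $X*Y$ hold with absolute constants. Fix a small absolute $r_0>0$ such that, for $\|X\|,\|Y\|\le r_0$,
\begin{gather}
 \tfrac12\|X-Y\|\le\|(-X)*Y\|\le2\|X-Y\|,\label{eq:BCH}\\
 \|X*Y*(-X)*(-Y)\|\le\tfrac12\|Y\|.\notag
\end{gather}
The argument of Zassenhaus and Kazhdan--Margulis works at this radius.

\begin{lem}\label{lem:Z}
The elements $Y\in L(\gC)$ with $\|Y\|\le r_0$ span a nilpotent Lie algebra.
\end{lem}

\begin{proof}
List the non-zero ones as $Y_1,Y_2,\dots$ by non-decreasing norm. Let $\fs$ be the Lie algebra they generate, and $\fs_j$ the span of the first $j$. Suppose that $\fs_{j-1}$ is an ideal of $\fs$. The element $Z=Y_i*Y_j*(-Y_i)*(-Y_j)$ of $L(\gC)$ is shorter than $Y_j$, so it lies in $\fs_{j-1}$. Hence $e^{\ad Y_i}Y_j=Z*Y_j\equiv Y_j$ modulo $\fs_{j-1}$. As $\ad Y_i$ is a power series in $e^{\ad Y_i}-1$, we get $[Y_i,Y_j]\in\fs_{j-1}$ for all $i$. Thus $[\fs,\fs_j]\subset\fs_{j-1}$, and the lemma follows by induction.
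\end{proof}

\subsection*{The highest root}
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $K\le\Ad(G)$ the corresponding compact connected group, and $m_K$ its Haar probability measure. Define $Y^*$ by $\ad(Y^*)=(\ad Y)^*$. Let $\fa\subset\fp$ be maximal abelian, $\fa^+$ the closed positive chamber, and $m_\alpha$ the multiplicity of a restricted root $\alpha$.

The coroot $H\in\fa^+$ of $\theta$ defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, in which $\fg_2$ is the root space of $\theta$. With $d=\dim\fg_2$ we have
$$
 \gd=d+\tfrac12\dim\fg_1 .
$$
The graded components of a vector satisfy $\|Y_j\|\le\|Y\|$, because $\ad Y_j$ is a Fourier coefficient of $s\mapsto e^{is\ad H}(\ad Y)e^{-is\ad H}$. By simplicity $\fg_0=[\fg_1,\fg_{-1}]+[\fg_2,\fg_{-2}]$, so $\dim\fg\le4\gd^2+4\gd$. We take two facts from the classification \cite[Appendix C]{Kn}: $\fg_1=0$ exactly when $\fg=\so(n,1)$, and in all other cases $d\le8$.

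Every $Y\in\fp$ is $K$-conjugate to some $Y^+\in\fa^+$, and
\begin{equation}\label{eq:sym}
 \|Y\|=\theta(Y^+)\le 2|Y|/|H|.
\end{equation}
Call $E\in\fg_2$ {\it normalized} if $|E|^2=|H|^2/2$. Then $(E,H,E^*)$ is an $\mathfrak{sl}_2$-triple and $\|E\|=\sqrt2$. The form $\langle[\cdot,\cdot],E\rangle$ is symplectic on $\fg_1$, so $\gd$ is an integer. For $Z\in\fg_{-j}$ with $j=1,2$ we have $[E^*,[E,Z]]=jZ$. Therefore
\begin{equation}\label{eq:sl2}
 \|[Z,X]\|\ge\tfrac14\|Z\|\|X\|\qquad(X\in\fg_2,\ Z\in\fg_{-1}\cup\fg_{-2}).
\end{equation}

Let $P$ be the parabolic subgroup of $\Ad(G)$ with Lie algebra $\fg_0\oplus\fg_1\oplus\fg_2$. It preserves $\fg_2$, we have $\Ad(G)=KP$, and $M=K\cap P$ is the centralizer of $H$ in $K$. Put $a_t=\exp(tH/2)$, $\fu=\fg_{-1}\oplus\fg_{-2}$, $U=\exp\fu$ and
$$
 U(T)=\exp\{Z\in\fu:\|Z_{-1}\|\le T,\ \|Z_{-2}\|\le T^2\}.
$$
We normalize the Haar measure of $U$ by $\vol U(T)=T^{2\gd}$. Note that $a_tU(T)a_{-t}=U(e^{-t/2}T)$, that $U(1)U(1)\subset U(2)$, and that $(uY)_2=Y_2$ for $u\in U$.

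\begin{lem}\label{lem:ball}
For $0<\eta\le1$ we have $m_K(M\exp\{Z\in\fk:\|Z\|\le\eta\})\ge(c\eta)^{2\gd}$.
\end{lem}

\begin{proof}
Give $K/M$ the normal homogeneous metric defined by $|\cdot|/|H|$. It has non-negative curvature and dimension $\dim\fu\le2\gd$. Its geodesics through the base point are generated by the vectors $Z=X-X^*$ with $X\in\fu$. Up to signs, $Z$ has the same graded components as $X+X^*\in\fp$, so $\|Z\|\le C|Z|/|H|$ by \eqref{eq:sym}. By the Bishop--Gromov inequality it is enough to bound the diameter of $K/M$ by an absolute constant. Since $|[Z,H]|\ge|Z|$ for these $Z$, it is enough to join a dense set of points of the orbit $KH$ to $H$ by paths in $KH$ of length at most $C|H|$.

Let $E$ be normalized. By analyticity, $(kE)_2\ne0$ for a dense set of $k\in K$. For such $k$ and $t\ge0$, let $E(t)$ be the positive multiple of $a_tkE$ of length $|E|$. As $\Ad(G)=KP$, it is $K$-conjugate to a normalized vector. Hence $[E(t),E(t)^*]$ is a path in $KH$. It starts at $kH$, tends to $H$, and has speed at most $2\sqrt2|E'(t)|$. Each of the five graded components of $E(t)$ has a fixed direction, and its length is zero or a log-concave function of $t$ bounded by $|E|$. So the path $E(t)$ has length at most $10|E|$.
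\end{proof}

Consider the cones
$$
 \CC(\eta)=\{Y\ne0:\|Y_2\|\ge\eta\|Y_j\|\text{ for all }j\}.
$$
They are mapped into themselves by $a_t$ for $t\ge0$.

\begin{lem}\label{lem:rotate}
There is an absolute $\eta>0$ such that $m_K(\{k:kY\in\CC(\eta)\})\ge c^\gd$ for every $Y\ne0$.
\end{lem}

\begin{proof}
Define the seminorm
$$
 N(Y)=\max_{k\in K}\|(kY)_2\|=\frac2{|H|}\max\{\langle Y,X\rangle:X\in\Ad(G)\fg_2,\ |X|=1\}.
$$
The second expression shows that $N(gY)\le\|g\|N(Y)$ and $N(Y^*)=N(Y)$. We claim that $N(Y)\ge c\|Y\|$. The projections to $\fp$ and $\fk$ do not increase $N$, so we may treat these two spaces separately.

If $Y\in\fp$ we may assume $Y\in\fa^+$. For normalized $E$ we have $(e^{\ad E}Y)_2=-\theta(Y)E$, and the claim follows from \eqref{eq:sym}.

If $Y\in\fk$ then, since $\fk=[\fp,\fp]$, the operator $\ad Y$ rotates some plane in $\fp$ at a speed $\omega\ge\|Y\|/2$. Take $X$ in this plane with $\|X\|=1$. Then $[Y,X]/\omega$ is $K$-conjugate to $X$, so $\|[X,Y]\|\ge\|Y\|/2$. The $\fp$-component of $e^{s\ad X}Y$ is $s[X,Y]+O(s^3\|Y\|)$. For a small absolute $s$ its norm is at least $c\|Y\|$, and the claim follows from the first case.

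Choose $k_0$ with $\|(k_0Y)_2\|\ge c\|Y\|$. The same inequality with $c/2$ holds for $m\exp(Z)k_0$, whenever $m\in M$ and $Z\in\fk$ has norm below an absolute constant. Now apply Lemma \ref{lem:ball}.
\end{proof}

\subsection*{Shadows}
Let $\CC$ be the cone given by Lemma \ref{lem:rotate}, and fix an absolute $\eta'>0$ such that $\CC'=\CC(\eta')$ contains $U(1)\CC$. For $t\ge0$, the {\it shadow} of $Y\in\fg$ is
$$
 S_t(Y)=\{u\in U:a_{-t}uY\in\CC'\}.
$$
For a subalgebra $\fs$ let $S_t(\fs)=\bigcup_{Y\in\fs}S_t(Y)$.

\begin{lem}\label{lem:shadow}\leavevmode
\begin{enumerate}
\item[(a)] $\vol S_t(Y)\le(Ce^{-t})^\gd$ for every $Y$.
\item[(b)] If $a_{-t}uY\in\CC$ and $0\le s\le t$, then $U(e^{-s/2})u\subset S_s(Y)$.
\item[(c)] If $\fg=\so(n,1)$, then $\vol S_t(\fs)\le(Ce^{-t})^\gd$ for every nilpotent subalgebra $\fs$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\in\CC'$ and $v=\exp Z\in U$. Then
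$$
 (vX)_1=X_1+[Z_{-1},X_2],\quad (vX)_0=[Z_{-2},X_2]+O\big((1+\|Z_{-1}\|)^2\|X\|\big).
$$
Applying \eqref{eq:sl2} twice, we obtain
\begin{equation}\label{eq:proper}
 \|(vX)_1\|+\|(vX)_0\|=O(\|X\|)\ \Longrightarrow\ v\in U(C).
\end{equation}
Given $u,u'\in S_t(Y)$, use this with $X=a_{-t}uY$ and $v=a_{-t}u'u^{-1}a_t$. It gives $u'\in U(Ce^{-t/2})u$, which proves (a). Part (b) follows from $U(1)a_{t-s}\CC\subset\CC'$.

For (c), recall that nilpotent subalgebras of $\so(n,1)$ are abelian. Let $u\in S_t(Y)$ and $u'\in S_t(Y')$ with $Y,Y'\in\fs$. Define $X$ and $v=\exp Z$ as before, so that $Z\in\fg_{-2}$, and let $X'=a_{-t}u'Y'$. Rescale so that $\|X_2\|=\|X'_2\|=1$. The degree zero part of the equation $[X',vX]=0$ gives
$$
 \|[X'_2,[Z,[Z,X_2]]]\|=O(1+\|Z\|).
$$
The left side is at least $c\|Z\|^2$, by \eqref{eq:sl2} and because $(\ad E)^2(\ad E^*)^2=4$ on $\fg_2$ for every normalized $E$. So again $v\in U(C)$.
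\end{proof}

The main point is the following replacement for (c) in a general group.

\begin{prop}\label{prop:shadow}
For every $\gep>0$, every $t\ge0$ and every nilpotent subalgebra $\fs\subset\fg$,
$$
 \vol(S_t(\fs)\cap U(2))\le (C_\gep e^{\gep t})^\gd\,e^{-(\gd+d)t/2}.
$$
\end{prop}

We need two lemmas. Let $\fn$ be the sum of the positive restricted root spaces, and let $\CF=\Ad(G)\fn=K\fn$ be its orbit in the Grassmannian. For $W\in\CF$, let $J(g,W)$ be the factor by which $g$ multiplies volume on $W$. Let $Q_W$ be the orthogonal projection to $W$, and put
$$
 \beta(W)=\frac{d}{dt}\Big|_{t=0}\log J(a_t,W)=\tfrac12\tr(Q_W\ad H)\in[-\gd,\gd].
$$

\begin{lem}\label{lem:slope}
For every $\gep>0$ there is $\gep'>0$, independent of $\fg$, with the following property. Suppose that $\fg$ is not one of the algebras $\so(n,1)$, that $E$ is normalized and that $\|X-E\|\le\gep'$. Then every $\exp(\BR X)$-invariant probability measure $\nu$ on $\CF$ satisfies $\int\beta\,d\nu\ge d-\gep\gd$.
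\end{lem}

\begin{proof}
Identify vectors with their adjoint operators, and write $Q=Q_W$ and $S=E+E^*$. The derivative of $\phi(W)=\tr(QS)$ along the flow of $X$ is $X\phi=2\tr(S(1-Q)XQ)$. Put $T_1=(1-Q)EQ$ and $T_2=(1-Q)E^*Q$. Using the Hilbert--Schmidt inner product and $H=[E,E^*]$, we find
$$
 2\beta=|T_2|^2-|T_1|^2,\qquad E\phi=2\langle T_1,T_1+T_2\rangle .
$$
Hence $2\beta+E\phi=|T_1+T_2|^2\ge0$. The operator $S$ is $K$-conjugate to $H$, so its trace norm is $4\gd$, and $|X\phi-E\phi|\le8\gd\gep'$. As $\int X\phi\,d\nu=0$, we get $\int\beta\,d\nu\ge-4\gd\gep'$. Since $d\le8$, this proves the lemma with $\gep'=\gep/8$ whenever $\gep\gd\ge16$.

Only finitely many algebras $\fg$ remain. For each of them it is enough, by compactness, to show that $\int\beta\,d\nu\ge d$ when $X=E$. Every orbit of $\exp(\BR E)$ in $\CF$ converges to a fixed point, so by Poincar\'e recurrence $\nu$ is carried by the fixed points.

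Let $W$ be a fixed point. Then $E$ is a nilpotent element of the minimal parabolic subalgebra normalizing $W$, and so $E\in W$. By the Bruhat decomposition $W=pW'$, where $p\in P$ and $W'$ is a Weyl translate of $\fn$. The algebra $W'$ is a sum of root spaces and meets $\fg_2$ non-trivially. Hence it contains $\fg_2$ and meets $\fg_{-2}$ trivially. Moreover $\ad E$ embeds $W'\cap\fg_{-1}$ in $W'\cap\fg_1$. Therefore $\beta(W')\ge d$. The function $t\mapsto\log J(a_t,W)$ is convex, and its slope at $-\infty$ is $\beta(W')$ because $a_tpa_{-t}$ stays bounded there. Thus $\beta(W)\ge d$.
\end{proof}

The second lemma is Harish-Chandra's estimate, with the dependence on the group made explicit.

\begin{lem}\label{lem:HC}
Let $W\in\CF$. Then $J(u,W)\le C^\gd$ for $u\in U(2)$. If $0<\gep<1$, $\tau=(1-\gep)/2$ and $t\ge0$, then
$$
 \int_{U(2)}J(a_{-t}u,W)^{-\tau}\,du\le C_\gep^\gd\,e^{-\tau\gd t}.
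$$
\end{lem}

\begin{proof}
Let $u\in U(2)$. Its singular values lie in $[c,C]$. Since $u-1$ maps $\fg_0\oplus\fu$ into $\fu$, it has rank at most $4\gd$, so at most $8\gd$ singular values of $u$ differ from $1$. Hence $u^{\pm1}$ has norm at most $C^\gd$ on the exterior algebra $\bigwedge\fg$. This gives the first assertion.

Next we replace $U(2)$ by $K$. Write $u=pk$ with $p\in P$ and $k\in K$. Then $p^{\pm1}$ also has norm at most $C^\gd$ on $\bigwedge\fg$. The operator $a_{-t}p^{-1}a_t$ is a polynomial in $z=e^{-t/2}$, and for $|z|=1$ it is unitarily conjugate to $p^{-1}$. By the maximum principle it obeys the same bound for $t\ge0$. Thus $J(a_{-t}k,W)\le C^\gd J(a_{-t}u,W)$.

The map $u\mapsto Mk$ is an open embedding of $U$ in $M\backslash K$. It pulls the invariant probability measure back to $\zeta\,|\det(p|_{\fg_1\oplus\fg_2})|\,du$ for some constant $\zeta>0$ \cite[\S VIII.4]{Kn}. On $U(2)$ the determinant lies between $C^{-\gd}$ and $C^\gd$. By the contraction principle, every $Z$ with $\|Z\|\le c$ equals $Z'*Z''$ with $Z'\in\mathrm{Lie}(P)$ and $\exp Z''\in U(1)$. So by Lemma \ref{lem:ball} the image of $U(1)$ has measure at least $c^\gd$, and $\zeta\ge c^\gd$. Write $J(g)=J(g,\fn)$. As $a_{-t}$ is $K$-conjugate to $a_t$, our integral is at most
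$$
 C^\gd\int_KJ(a_tk)^{-\tau}\,dk .
$$

Consider continuous functions $F\ge0$ on $\Ad(G)$ which are left $M$-invariant and which transform like $J^{-1}$ under right translation by the stabilizer of $\fn$. For these, $\int_KF$ is a fixed multiple of $\int_UF$. Indeed, the integration formula for the open Bruhat cell, applied to $\Ad(G)$ and then to the Levi factor of $P$, shows that $\int_KF$ is a fixed multiple of $\int_U\int_MF(um)\,dm\,du$, and $F(um)=F(m^{-1}um)$.

Apply this to $F(g)=J(a_tg)^{-\tau}J(g)^{\tau-1}$ and to $F=J^{-1}$. Since $J\ge1$ on $U$, we have $J(a_tu)=e^{\gd t}J(a_tua_{-t})\ge e^{\gd t}$. Hence
$$
 \int_KJ(a_tk)^{-\tau}\,dk\le e^{-\tau\gd t}\,\frac{I(\gep)}{I(1)},\qquad I(z)=\int_UJ(u)^{-(1+z)/2}\,du .
$$
The Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{He}, for the reflection in $\theta$, states that for $z>0$
$$
 I(z)=\mathrm{const}\cdot\prod_{\alpha(H)>0}\mathrm B\Big(\frac{m_\alpha}2,\ \frac{m_{\alpha/2}}4+z\frac{\langle\rho,\alpha\rangle}{\langle\alpha,\alpha\rangle}\Big).
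$$
Here $\mathrm B(x,y)=\int_0^\infty(1-e^{-s})^{x-1}e^{-ys}\,ds$ is the beta function. It decreases in $y$, and a change of variable gives $\mathrm B(x,\gep y)\le\gep^{-\max(x,1)}\mathrm B(x,y)$. So $I(\gep)/I(1)\le\gep^{-\dim\fu}\le\gep^{-2\gd}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
For $\so(n,1)$ we have $d=\gd$, and Lemma \ref{lem:shadow}(c) applies. Assume that $\fg$ is another algebra and that $\gep<1$. The group generated by $\exp\fs$ is nilpotent, so it preserves a probability measure $\nu$ on $\CF$. Put
$$
 b(g)=\int\log J(g,W)\,d\nu(W).
$$
Let $u\in S_t(Y)\cap U(2)$ with $Y\in\fs$, and let $g=a_{-t}u$. The derivative of $s\mapsto b(a_sg)$ is the integral of $\beta$ against $(a_sg)_*\nu$. This measure is invariant under the flow of $a_sgY$. Since $gY\in\CC'$, for $s\ge0$ a multiple of $a_sgY$ lies within $Ce^{-s/2}$ of a normalized vector. By Lemma \ref{lem:slope} the derivative is at least $d-\gep\gd$ for $s\ge C_\gep$, and it is always at least $-\gd$. As $b(a_tg)=b(u)\le C\gd$, we obtain
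$$
 b(a_{-t}u)\le C_\gep\gd-(d-\gep\gd)t .
$$
On the other hand, Jensen's inequality and Lemma \ref{lem:HC} give
$$
 \int_{U(2)}e^{-\tau b(a_{-t}u)}\,du\le C_\gep^\gd e^{-\tau\gd t}.
$$
By Markov's inequality the volume in question is at most $C_\gep^\gd e^{-\tau(\gd+d-\gep\gd)t}$. Since $\tau(\gd+d-\gep\gd)\ge(\gd+d)/2-2\gep\gd$, the proposition follows on halving $\gep$.
\end{proof}

\subsection*{Induction on the radius}
We now prove Theorem \ref{thm:uniform}. Fix $\mu\in\irs_d(G)$ and $0<\gep<1/4$, and let $q(x)=\mu(\gl\le x)$. Given a small $r$, let $A$ be the set of $\gC$ for which $L(\gC)\cap\CC$ contains an element $X$ with $\|X\|\le r$. By Lemma \ref{lem:rotate} and the invariance of $\mu$, for every $t$ we have
\begin{equation}\label{eq:transport}
 q(r)\le C^\gd\mu(A)=C^\gd\!\int\psi\,d\mu,\quad \psi(\gC)=\vol\{u\in U(1):a_{-t}u\gC\in A\}.
\end{equation}

Let $\Sigma$ be the set of $Y\in L(\gC)$ for which some $u\in U(1)$ satisfies $a_{-t}uY\in\CC$ and $\|a_{-t}uY\|\le r$. We call such a $u$ a {\it witness} for $Y$, so that $\psi(\gC)$ is the volume of the set of all witnesses. For $t\ge0$ the elements of $\Sigma$ have norm at most $C_0e^tr$, with $C_0\ge1$ absolute. Take the largest integer $t$ with $C_0e^tr\le r_0$. By Lemma \ref{lem:Z}, $\Sigma$ lies in a nilpotent subalgebra $\fs$, and all witnesses lie in $S_t(\fs)$. For $\so(n,1)$, Lemma \ref{lem:shadow}(c) now gives $q(r)\le(Cr)^\gd$, which is the last assertion of the theorem.

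\begin{clm}\label{clm}
There is an absolute $C_1\ge1$ with the following property. If $0\le s\le t$, and either $s=t$ or $\gl(\gC)>C_1e^{-s/2}$, then $\psi(\gC)\le(C_\gep e^{\gep t-t+s/2})^\gd$.
\end{clm}

\begin{proof}
For $s=t$ this follows from Proposition \ref{prop:shadow}. In the other case we count $\Sigma$. By Lemma \ref{lem:shadow}(b), each set $S_s(Y)\cap U(2)$ with $Y\in\Sigma$ has volume at least $e^{-\gd s}$. Every $u$ in this set satisfies $\|uY-Y_2\|\le Ce^{-s/2}$.

Suppose that the sets attached to $Y$ and $Y'$ meet, and that $\|Y_2-Y_2'\|\le e^{-s/2}$. Then $\|Y-Y'\|\le Ce^{-s/2}$. By \eqref{eq:BCH}, the element $(-Y)*Y'$ of $L(\gC)$ has norm at most $C_1e^{-s/2}$ for a suitable $C_1$, and hence $Y=Y'$. So the $Y\in\Sigma$ whose shadows contain a given point of $U(2)$ have $e^{-s/2}$-separated projections to the unit ball of $\fg_2$. There are at most $(3e^{s/2})^d$ of them. Proposition \ref{prop:shadow} yields
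$$
 \#\Sigma\le e^{\gd s}(3e^{s/2})^d\vol(S_s(\fs)\cap U(2))\le(C_\gep e^{\gep s+s/2})^\gd .
$$
Finally $\psi(\gC)\le\#\Sigma\cdot(Ce^{-t})^\gd$ by Lemma \ref{lem:shadow}(a).
\end{proof}

Apply the claim to each $\gC$ with the least admissible integer $s$. Then \eqref{eq:transport} becomes
\begin{equation}\label{eq:rec}
 q(r)\le(C_\gep r^{1-\gep})^\gd\Big(1+\sum_{s=1}^te^{\gd s/2}\,q(2C_1e^{-s/2})\Big).
\end{equation}
All the radii on the right are at least $\sqrt r$. Suppose that $R\ge1$ and that $q(x)\le(Rx^{1-3\gep})^\gd$ for $x\ge\sqrt r$. Then the last factor in \eqref{eq:rec} is at most $(1+t)(CRr^{-3\gep/2})^\gd$, and so
$$
 q(r)\le\big(C_\gep r^{\gep/2}\log(1/r)\big)^\gd\,(Rr^{1-3\gep})^\gd .
$$
The first factor is at most $1$ for $r\le r_1$, where $r_1<1$ depends only on $\gep$. Take $R=1/r_1$. The inequality $q(x)\le(Rx^{1-3\gep})^\gd$ is trivial for $x\ge r_1$, and by induction it holds for $x\ge r_1^2,\ x\ge r_1^4,\dots$, hence for all $x>0$. In particular $q(r)\le r^{(1-4\gep)\gd}$ for $r\le r_1^{1/\gep}$. Theorem \ref{thm:uniform} follows.\qed

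\section{Proof of the exact rate}\label{sec:exact}

From now on the constants may depend on $G$, but not on $\mu$ or $\gC$. Let $D=\dim\fg$. We use the Euclidean norm, which satisfies $\|Y\|\le|Y|\le\sqrt D\|Y\|$.

\subsection*{Successive minima}
Let $\gl_j(\gC)$ be the least $R\le r_0$ such that $L(\gC)$ contains $j$ linearly independent vectors of length at most $R$, and let $\gl_j(\gC)=r_0$ if there is no such $R$. Then $\gl_j(g\gC)\le\|g\|\gl_j(\gC)$, and $\gl_D=r_0$ by Lemma \ref{lem:Z}. For $1\le j<D$ set
$$
 f_j=(\gl_1\cdots\gl_j)^{-1/j},\qquad h_j=f_1^{1-1/j}\gl_{j+1}^{-1/j}.
$$
Note that $1/\gl_j\le f_j\le(\gl_{j+1}/\gl_j)^{1/j}h_j$.

\begin{lem}\label{lem:minima}\leavevmode
\begin{enumerate}
\item[(a)] If $X_1,\dots,X_j\in L(\gC)$ are linearly independent and lie in a nilpotent subalgebra, then $|X_1\wedge\dots\wedge X_j|\ge c\gl_1(\gC)\cdots\gl_j(\gC)$.
\item[(b)] $f_j(\gC)^j\le C\max_{0\le i\le j}\|{\textstyle\bigwedge^i}g\|\cdot f_j(g\gC)^j$ for all $g$.
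\item[(c)] $L(\gC)$ has at most $C(\gl_jf_j)^j$ elements of length less than $\gl_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the simply connected free nilpotent Lie group of step $D$ on generators $x_1,\dots,x_D$. By Malcev's theory \cite[Ch.~II]{Ra}, for some integer $m\ge1$ the element $\exp m(x_1+\dots+x_D)$ is a word in the $\exp x_i$. Consequently, if at most $D$ elements $X_i$ of $L(\gC)$ lie in a nilpotent subalgebra, then $m\sum\BZ X_i\subset L(\gC)$. This additive group is discrete, since $0$ is isolated in $L(\gC)$. Minkowski's second theorem, applied to it, gives (a).

For (b), let $X_1,\dots,X_i$ be independent vectors realizing those of $\gl_1(\gC),\dots,\gl_j(\gC)$ which are less than $r_0$. Apply (a) to $gX_1,\dots,gX_i$, and bound the remaining minima of $g\gC$ by $r_0$.

For (c), let $X_1,\dots,X_i$ be independent vectors realizing the minima which are less than $\gl_j$, and let $\Lambda=\sum\BZ X_l$. Every $Y$ to be counted lies in $\BR\Lambda$, and $m(\Lambda+\BZ Y)\subset L(\gC)$. By (a), $\Lambda$ has bounded index in $\Lambda+\BZ Y$. So all these $Y$ lie in $\Lambda/m'$, for an integer $m'$ depending only on $D$. Since $|X_l|\le\gl_j$, a comparison of volumes and (a) bound their number by $C\gl_j^i/(\gl_1\cdots\gl_i)=C(\gl_jf_j)^j$.
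\end{proof}

\subsection*{Two stopping times}
First we expand a short vector until it is comparable with the $\gd$-th minimum.

\begin{prop}\label{prop:first}
For $\mu\in\irs_d(G)$ and $x>0$,
$$
 \mu(f_1\ge x)\le C\int\min(1,f_\gd/x)^\gd\,d\mu .
$$
\end{prop}

\begin{proof}
We may assume that $r=1/x<r_0$. By Lemma \ref{lem:rotate} it suffices to bound the measure of the set $A$ of those $\gC$ for which some $X\in L(\gC)\cap\CC$ has $|X|\le r$. Let $b_0=\max_{u\in U(1)}\|u\|$ and $T=2e^2b_0^2$. Partition $A$ into sets $A_t$, according to the least integer $t\ge0$ with $\gl_\gd(a_t\gC)\le Tre^t$. On $A_0$ we have $f_\gd\ge x/T$, so $\mu(A_0)$ obeys the required bound. For $t\ge1$ write
$$
 \mu(A_t)=\int\vol\{u\in U(1):a_{-t}u\gC\in A_t\}\,d\mu(\gC).
$$
Suppose that $a_{-t}u\gC\in A_t$, and let $X$ be its short vector. Since $t$ is minimal and $\|a_1\|=e$,
$$
 2b_0re^t\le\gl_\gd(\gC)\le b_0Tre^t .
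$$
For a given $\gC$ this leaves boundedly many values of $t$. Moreover, $Y=u^{-1}a_tX$ lies in $L(\gC)$, has length at most $b_0re^t<\gl_\gd(\gC)$, and satisfies $u\in S_t(Y)$. By Lemmas \ref{lem:minima}(c) and \ref{lem:shadow}(a), the integrand is at most $C(re^tf_\gd)^\gd e^{-\gd t}=C(f_\gd/x)^\gd$. It is also at most $1$. Now sum over $t$.
\end{proof}

Next we expand a whole subspace until the gap above it closes. Put $e_j=j$, with one exception: if the restricted root system is not of type $A_l$ for any $l\ge1$, then $e_\gd$ is a number larger than $\gd$, to be determined in the proof.

\begin{prop}\label{prop:second}
For $\mu\in\irs_d(G)$, $1\le j<D$ and $x>0$,
$$
 \mu(f_j\ge x)\le C\int\min(1,h_j/x)^{e_j}\,d\mu .
$$
\end{prop}

\begin{proof}
{\it Step 1: cones.} Decompose $\bigwedge^j\fg$ orthogonally into irreducible representations. For a non-trivial summand $V$, let $\chi\ne0$ be its highest restricted weight, and let $\pi$ be the orthogonal projection to the $\chi$-weight space of $V$. The $K$-translates of this weight space span $V$.

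The $j$-dimensional subspaces of nilpotent subalgebras of $\fg$ form a compact family, and none of them is an ideal. So if $w$ is a Pl\"ucker vector of one of them, then $\pi(kw)\ne0$ for some $V$ and some $k\in K$. By compactness there is $c_1>0$ such that, for every such $w$, the vector $kw$ lies with probability at least $c_1$ in one of the finitely many cones
$$
 \CD_V=\{w\ne0:|\pi w|\ge c_1|w|\}.
$$

Fix $V$. Let $H'\in\fa^+$ be the multiple of the vector dual to $\chi$ with $2\rho(H')=1$. Let $a'_t=\exp tH'$, and let $U'$ be the horospherical subgroup contracted by $a'_t$ as $t\to\infty$. Conjugation by $a_t'$ multiplies the Haar measure of $U'$ by $e^{-t}$.

We claim that the set of $v\in U'$ with $v\CD_V\cap\CD_V\ne\emptyset$ is bounded. Otherwise, since $\pi v=\pi$, there are $v_n\to\infty$ in $U'$ and $w_n\in V$ with $|\pi w_n|=1$ such that $w_n$ and $v_nw_n$ are bounded. Passing to a subsequence, we may choose $t_n\to\infty$ with $a'_{t_n}v_na'_{-t_n}\to v\ne1$, and assume that $\pi w_n\to w$. Applying $e^{-t_n\chi(H')}a'_{t_n}$ to $w_n$ and to $v_nw_n$, we get $vw=w$ in the limit. Thus every root component $Z$ of $\log v$ kills $w$. But if $Z$ belongs to the root $-\alpha$, then $\langle\alpha,\chi\rangle>0$ and
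$$
 |Zw|^2=\langle[Z^*,Z]w,w\rangle=\langle\alpha,\chi\rangle|Z|^2 .
$$
So $v=1$, a contradiction. As in Lemma \ref{lem:shadow}(a), it follows that for every $w$
\begin{equation}\label{eq:shadow2}
 \vol\{u\in U':a'_{-t}uw\in\CD_V\}\le Ce^{-t}.
\end{equation}

{\it Step 2: stopping.} Let $\gamma=\gl_{j+1}/\gl_j$. If $\gamma(\gC)>1$, the elements of $L(\gC)$ of length less than $\gl_{j+1}$ span a $j$-dimensional space $W(\gC)$. Let $w(\gC)$ be a Pl\"ucker vector of it. If $\gamma(\gC)>\|g\|^2$, then
\begin{equation}\label{eq:equiv}
 \gamma(g\gC)\ge\gamma(\gC)/\|g\|^2>1\quad\text{and}\quad W(g\gC)=gW(\gC).
\end{equation}
Fix a compact set $B\subset U'$ of volume $1$, and let $b_0=\max_{u\in B}\|u\|$ and $T=e^2b_0^2$. Where $\gamma\le T$ we have $f_j\le Ch_j$, so this part of $\{f_j\ge x\}$ obeys the required bound. By Step 1 and Lemma \ref{lem:Z}, it remains to bound, for each $V$, the measure of
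$$
 A=\{\gC:f_j(\gC)\ge x,\ \gamma(\gC)>T,\ w(\gC)\in\CD_V\}.
$$

For $\gC\in A$ there is an integer $t\ge1$ with $\gamma(a_t'\gC)\le T$. If not, then since $\|a_1'\|\le e$, \eqref{eq:equiv} gives $W(a'_t\gC)=a'_tW(\gC)$ for all $t\ge1$. For each $t$ the space $W(\gC)$ would then have a basis in $L(\gC)$ which $a'_t$ maps to vectors of length at most $r_0$. This contradicts Lemma \ref{lem:minima}(a), because $a'_t$ multiplies volume on $W(\gC)$ by at least $c_1e^{t\chi(H')}$. Partition $A$ into sets $A_t$ according to the least such $t$. On $A_t$ we have $b_0^2<\gamma(a'_t\gC)\le T$ and $W(a_t'\gC)=a'_tW(\gC)$.

By invariance,
$$
 \mu(A_t)=\int\vol\{u\in B:a'_{-t}u\gC\in A_t\}\,d\mu(\gC).
$$
If $a'_{-t}u\gC\in A_t$, then $1<\gamma(\gC)\le b_0^2T$ and $a'_{-t}uw(\gC)\in\CD_V$, by \eqref{eq:equiv}. So the integrand is at most $Ce^{-t}$, by \eqref{eq:shadow2}. Let $\kappa$ be the largest sum of at most $j$ eigenvalues of $\ad H'$. By Lemma \ref{lem:minima}(b), the integrand vanishes unless $x^j\le Ce^{\kappa t}h_j(\gC)^j$. Summing the geometric series in $t$, we get
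$$
 \mu(A)\le C\int\min(1,h_j/x)^{j/\kappa}\,d\mu .
$$

{\it Step 3: the exponent.} The positive eigenvalues of $\ad H'$ add up to $1$. Hence $\kappa\le1$, and $\kappa<1$ if $j<\dim U'$. It remains to see that $\dim U'>\gd$ outside type $A$. We can then take for $e_\gd$ the least of the numbers $\gd/\kappa$.

The involution $\alpha\mapsto\theta-\alpha$ permutes the roots with $\alpha(H)=1$ and preserves their multiplicities. As $\theta(H')>0$, the roots which are positive on both $H$ and $H'$ have total multiplicity at least $d+\frac12\dim\fg_1=\gd$. So if $\dim U'\le\gd$, every simple root orthogonal to $\theta$ vanishes on $H'$. Outside type $A$, exactly one simple root is not orthogonal to $\theta$. Then $H'$ is a multiple of $H$, and $\dim U'=d+\dim\fg_1>\gd$, a contradiction.
\end{proof}

\subsection*{The upper bound}
For a function $f\ge0$, let $\sigma(f)$ be the supremum of the $s$ for which $\int f^s\,d\mu$ is bounded on $\irs_d(G)$. Theorem \ref{thm:uniform} gives $\sigma(f_1)\ge\gd$.

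Suppose that $j\ge\gd$ and $\sigma(1/\gl_{j+1})>\gd$, as is the case for $j=D-1$. H\"older's inequality gives $\sigma(h_j)>\gd$. By Proposition \ref{prop:second},
\begin{equation}\label{eq:tail}
 \mu(f_j\ge x)\le C_sx^{-s}\qquad\text{whenever } 0<s\le e_j\text{ and } s<\sigma(h_j).
\end{equation}
If $j>\gd$ we conclude that $\sigma(1/\gl_j)\ge\sigma(f_j)>\gd$. By descending induction, $\sigma(h_\gd)>\gd$ and \eqref{eq:tail} holds for $j=\gd$.

In every case this gives $\mu(f_\gd\ge x)\le Cx^{-\gd}$. Integrating this tail in Proposition \ref{prop:first}, we get $\mu(f_1\ge x)\le Cx^{-\gd}\log x$ for $x\ge2$. Outside type $A$ we have $e_\gd>\gd$, so $\sigma(f_\gd)>\gd$, and Proposition \ref{prop:first} gives $\mu(f_1\ge x)\le Cx^{-\gd}$. Type $A_1$ is the case $\fg=\so(n,1)$ of Theorem \ref{thm:uniform}. This proves the upper bound in Theorem \ref{thm:exact}.

\subsection*{The lower bound}
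The algebra $\fg$ has a $\BQ$-form whose $\BQ$-rank equals its real rank \cite[Proposition 6.1]{Wi}. After conjugation we may assume that $\fa$ is the Lie algebra of a maximal $\BQ$-split torus. Let $\gC$ be an arithmetic lattice of $\Ad(G)$ for this form; its preimage is a lattice in $G$. There is $0\ne E\in\fg_2$ with $\exp E\in\gC$, and $\exp\fn$ fixes $E$.

Let $\omega\subset\exp\fn$ be a compact set with interior. The Siegel set $K\exp(-\fa^+)\omega$ maps to $\Ad(G)/\gC$ with bounded multiplicity \cite[\S15]{Bo}. In the coordinates $g=k\exp(-Z)v$, Haar measure is $e^{-2\rho(Z)}dk\,dZ\,dv$, and $\|gE\|=e^{-\theta(Z)}\|E\|$. For small $r$ and $T=\log(\|E\|/r)$, it follows that
$$
 p_G(r)\ge c\int_{\{Z\in\fa^+:\ \theta(Z)\ge T\}}e^{-2\rho(Z)}\,dZ .
$$
The region $TH/2+\fa^+$ contributes $ce^{-\gd T}$.

In type $A_l$ with $l\ge2$ we have $H=\varpi_1+\varpi_l$, the sum of the two extreme fundamental coweights. The opposition involution exchanges them, so both satisfy $\theta(\varpi)=1$ and $2\rho(\varpi)=\gd$. The sum of the segment $[T\varpi_1,T\varpi_l]$ and a fixed bounded open subset of $\fa^+$ contributes at least $cTe^{-\gd T}$. This completes the proof of Theorem \ref{thm:exact}.\qed

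\section{The semisimple case}

The definitions of $\gO_r$ and $p_G$ make sense for semisimple groups, and both theorems extend to them.

\begin{thm}
Let $G$ be a connected semisimple Lie group whose simple factors $G_1,\dots,G_l$ are all non-compact.
\begin{enumerate}
\item[(a)] For every $\gep>0$ there is $r_\gep>0$, independent of $G$, such that $p_G(r)\le\sum_ir^{(1-\gep)\gd(G_i)}$ for $r\le r_\gep$.
\item[(b)] For $r\le1/2$, the ratio of $p_G(r)$ to $\max_i r^{\gd(G_i)}(\log\frac1r)^{\ell(G_i)}$ lies between two positive constants depending only on $G$.
\end{enumerate}
\end{thm}

Products of lattices show that the dependence on the number of factors in (a) cannot be removed.

\begin{proof}
Let $Y^i$ be the component of $Y$ in $\fg^i=\mathrm{Lie}(G_i)$, so that $\|Y\|=\max_i\|Y^i\|$. Put
$$
 \gl^i(\gC)=\inf\{\|Y\|:0\ne Y\in L(\gC),\ \|Y^i\|=\|Y\|\},\qquad q_i(r)=\mu(\gl^i\le r).
$$
For the upper bounds it suffices to estimate each $q_i$. Lemma \ref{lem:Z} did not use simplicity. We take $K$, $U$, $a_t$ and $\CC$ from the factor $G_i$, and form shadows after projecting to $\fg^i$.

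(a) Replacing a short vector by an integer multiple, we may define the set $A$ of \eqref{eq:transport} by the conditions $X^i\in\CC$ and $r/2\le\|X^i\|=\|X\|\le r$. Define $\Sigma$ and its witnesses accordingly. The components of elements of $\Sigma$ in the other factors have norm at most $r$.

Let $\Sigma_0\subset\Sigma$ be a maximal subset whose $\fg^i$-components are $10r$-separated. For distinct $Y,Y'\in\Sigma_0$, \eqref{eq:BCH} shows that the largest component of $(-Y)*Y'$ is the one in $\fg^i$. So the count in Claim \ref{clm} applies to $\Sigma_0$, with $\gl^i$ in place of $\gl$.

Now let $u'$ be a witness for some $Y'\in\Sigma$. Choose $Y\in\Sigma_0$ with $\|(Y-Y')^i\|\le10r$, and let $u$ be a fixed witness for $Y$. The components of $a_{-t}u(Y')^i$ of degrees $0$ and $1$ are $O(r)$. Applying \eqref{eq:proper} to $X=a_{-t}u'(Y')^i$, we get $u'\in U(Ce^{-t/2})u$. Hence $\psi(\gC)\le\#\Sigma_0\cdot(Ce^{-t})^{\gd(G_i)}$. Thus Claim \ref{clm} and \eqref{eq:rec} hold for $q_i$, and $q_i(r)\le r^{(1-\gep)\gd(G_i)}$ for $r\le r_\gep$.

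(b) The lower bound comes from products of the lattices used above. Let $\gd=\min_i\gd(G_i)$. Lemma \ref{lem:minima} and Proposition \ref{prop:second}, with $e_j=j$, hold for $G$ with the same proofs, and $\sigma(f_1)\ge\gd$ by (a). As before, $\sigma(h_\gd)>\gd$ and $\mu(f_\gd\ge x)\le Cx^{-\gd}$.

If $\gd(G_i)>\gd$, then $q_i(r)\le Cr^\gd$ by the proof of (a). If $\fg^i=\so(n,1)$, the same bound follows from Lemma \ref{lem:shadow}(c). For the other factors $\gd(G_i)=\gd$, and we run the proof of Proposition \ref{prop:first} in $G_i$, with $\|X^i\|=\|X\|$. It gives $q_i(r)\le Cr^\gd\log(1/r)$, which suffices if $\ell(G_i)=1$.

Finally suppose that $G_i$ is not of type $A$. The vectors $X$ and $Y$ in that proof satisfy $|X^i|\ge c|X|$ and $|Y^i|\ge c|Y|$. Take $j=\gd$ in the notation of Proposition \ref{prop:second}. Let $\mathcal A$ be the set of $\gC$ with $\gamma(\gC)>1$ for which $W(\gC)$ contains a non-zero vector satisfying this inequality. Then $f_\gd$ can be replaced in the resulting bound by $f_\gd1_{\mathcal A}+h_\gd$. Indeed, if $\gamma=1$ then $f_\gd\le h_\gd$. If $\gamma>1$ and $t\ge1$, then $Y\in W(\gC)$. If $\gamma>1$ and $t=0$, then either $X\in W(\gC)$, or $\gl_{\gd+1}\le1/x$ and so $h_\gd\ge x$.

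The set $\mathcal A$ is invariant under the maximal compact subgroup of $\Ad(G)$, and the spaces $W(\gC)$ with $\gC\in\mathcal A$ lie in a compact family of subspaces of nilpotent algebras with non-zero projection to $\fg^i$. No such subspace is normalized by $\fg^i$, for it would then contain $\fg^i$. So in bounding $\mu(f_\gd1_{\mathcal A}\ge x)$ by the proof of Proposition \ref{prop:second}, we need only the summands $V$ on which $\fg^i$ acts non-trivially. For these, $H'$ has a non-zero component in $\fg^i$, and $\dim U'>\gd$ by Step 3. Hence $\sigma(f_\gd1_{\mathcal A})>\gd$, and $q_i(r)\le Cr^\gd$.
\end{proof}

\section{Further questions}

Our arguments use the invariance of $\mu$ and the Archimedean structure. They do not cover the stationary measures or the fields of positive characteristic which are also treated in \cite{GLM}. Moreover, the constants in Theorem \ref{thm:exact} depend on $G$. We have proved the following common refinement of our two upper bounds only for $\fg=\so(n,1)$.

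\begin{ques}
Is there an absolute constant $C$ such that
$$
 p_G(r)\le(Cr)^{\gd(G)}\Big(\log\frac1r\Big)^{\ell(G)}
$$
for every connected non-compact simple Lie group $G$ and every $r\le1/2$?
\end{ques}

\end{document}
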